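\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{Triangulation and Random Expected Utility:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Strzalecki showed that their triangulation axioms characterize random
expected utility (REU) on datasets of up to four lottery pairs, and that this
fails for larger datasets. This paper gives a short, self-contained proof of
their theorem. One separation argument replaces the classification of lottery
configurations and the enumeration of polytope vertices. The same argument
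covers datasets of any size $n$ whose lottery differences have rank at least
$n-2$.
\end{abstract}

\section{Introduction}

This paper concerns an analyst who knows how often each lottery was chosen from
each of $n$ pairs, and who asks whether a population of expected utility (EU)
maximizers could have produced these frequencies. Every linear dependence among
the lottery differences restricts what such a population can do. The question
is whether it is enough to check the dependences one at a time. Section
\ref{sec:setup} gives the definitions.

The question was posed and answered by \citet[Theorem 3]{LS}, henceforth LS.
Their triangulation axioms are always necessary for random expected utility
(REU), and they are sufficient exactly when $n\le4$. LS prove sufficiency
separately for $n=2,3,4$, in ten cases altogether. They determine which
deterministic choice patterns are consistent with EU and describe the convex
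hull of these patterns by inequalities. One case rests on enumerating the
vertices of a four-dimensional polytope.

Section \ref{sec:REU} describes a proof that never lists the choice patterns or
computes their convex hull. Unless they are all parallel, four vectors have a
space of linear dependences of dimension at most two. The nonnegative
dependences therefore form a cone with at most two edges, and the triangulation
inequalities of these edges suffice to rule out a separating hyperplane. This
also gives a stronger result (Proposition \ref{prop:rank}). The other two parts
of the theorem become shorter as well: necessity is a union bound, and the
failure for every $n\ge5$ is a count on a regular pentagon. The Appendix
contains the complete proofs. The only result they quote is that a point can be
separated from a polytope that does not contain it.

The paper relates to the literature on axioms for stochastic choice. \citet{GP}
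characterize REU when all finite menus are observed. \citet{Dridi} studies the
triangle inequality for random rankings, and \citet{KS} study inequalities
similar to \eqref{eq:cover} below for consumer demand. The tools used here are
standard. Separating the data from the rationalizable patterns is the method of
\citet{MR}; see also \citet{Stoye} and Appendix C of LS. The existence of a
utility function in Step 1 of the proof is the alternative of \citet{Gordan},
which \citet{Fishburn} applied to EU. The view of an inconsistent linear system
as a weighted covering problem, with one constraint for each extreme
dependence, is found in \citet{GR} and \citet{PR}. What this paper adds is the
observation that the LS theorem reduces to a covering problem with just two
constraints.

\section{Setup}\label{sec:setup}

The setting is that of LS. Fix a finite prize set $Z$, with lotteries
$\Delta(Z)\subseteq\bR^Z$. A \emph{dataset}
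$D=\big((p_i,q_i,\varrho_i)\big)_{i=1}^n$ lists $n$ observations, each made up
of two distinct lotteries and the frequency $\varrho_i\in[0,1]$ with which the
first is chosen. Put $d_i:=p_i-q_i\ne0$, and let $\rank D$ be the dimension of
the span of $d_1,\dots,d_n$.

Call a utility function $u\in\bR^Z$ \emph{tie-free} if
$\langle u,d_i\rangle\neq0$ for every $i$. The tie-free utilities are dense,
since they form the complement of finitely many hyperplanes. The dataset is
\emph{REU-consistent} if some Borel probability measure $\mu$, concentrated on
the tie-free utilities, satisfies
\[
\varrho_i=\mu\{u:\langle u,d_i\rangle>0\}\qquad\text{for } i=1,\dots,n.
\]

To \emph{flip} observation $i$ is to replace it with $(q_i,p_i,1-\varrho_i)$.
An \emph{enumeration} of length $k$ lists $k$ of the $n$ observations in any
order, each possibly flipped. Superscripts denote positions in an enumeration,
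so its differences are $d^1,\dots,d^k$ and its frequencies are
$\varrho^1,\dots,\varrho^k$.

\section{Stochastic Choice}\label{sec:REU}

Suppose that one lottery difference is a nonnegative combination of some
others. An EU agent who likes all of the others must like it too, and she
cannot like it without liking at least one of them. The axiom of LS expresses
this in terms of frequencies.

\begin{axiom}[$k$-Triangulation]
For every enumeration of length $k$ such that
$d^k=\sum_{j<k}\lambda_jd^j$ with all $\lambda_j\ge0$,
\begin{equation}\label{eq:tri}
\sum_{j<k}\varrho^j-(k-2)\;\le\;\varrho^k\;\le\;\sum_{j<k}\varrho^j .
\end{equation}
\end{axiom}

Say that $D$ satisfies \emph{triangulation} if it satisfies $k$-triangulation
for each $k=2,\dots,n$. Flipping an observation does not affect triangulation,
rank, or REU-consistency.

\begin{theorem}[\citealp{LS}]\label{thm:main}\leavevmode
\begin{enumerate}
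\item[(i)] Every REU-consistent dataset satisfies triangulation.
\item[(ii)] Every dataset of size $n\le4$ that satisfies triangulation is
REU-consistent.
\item[(iii)] For every $n\ge5$ and every $Z$ with $|Z|\ge3$, some dataset of
size $n$ satisfies triangulation and is not REU-consistent.
\end{enumerate}
\end{theorem}

Datasets of rank one are immediate, and any other dataset with $n\le4$ has rank
at least $n-2$. Part (ii) is therefore a consequence of the following result,
in which $n$ is unrestricted.

\begin{proposition}\label{prop:rank}
If a dataset $D$ of size $n$ satisfies triangulation and $\rank D\ge n-2$, then
$D$ is REU-consistent.
\end{proposition}

For intuition, charge a fee $w_i$ for choosing $p_i$ over $q_i$. After flips,
all fees are nonnegative. If the data were not REU-consistent, then under some
fees the population would pay less on average than any EU agent does. An agent
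could avoid all fees by always choosing $q_i$, but this pattern may contain
anomalies, that is, minimal sets of choices that violate EU. Under the rank
condition there are at most two anomalies. An EU agent can escape them by
paying one fee in each, or a single fee common to both. Triangulation says that
the population pays on average at least one fee within each anomaly, and with
only two anomalies this leaves it no way to pay less.

The next example gives part (iii). For $n=5$ it has rank $n-3$, so the bound
$n-2$ in Proposition \ref{prop:rank} cannot be replaced by $n-3$.

\begin{example}[Pentagon]\label{ex:pentagon}
Let $n\ge5$ and $|Z|\ge3$. Take orthonormal vectors $e,f\in\bR^Z$, each with
coordinates summing to zero. Set $\theta_i=2\pi i/5$ for $i\le5$, and choose
any remaining angles so that $\theta_1,\dots,\theta_n$ are distinct modulo
$\pi$. With $q$ the uniform lottery, let
\[
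q_i=q,\qquad
p_i=q+\frac{(\cos\theta_i)\,e+(\sin\theta_i)\,f}{|Z|},\qquad
\varrho_i=\frac13 .
\]
Each $p_i$ is a lottery, because no coordinate of a unit vector is below $-1$.
An EU agent must choose $p_i$ in at least two of the first five pairs, while
the average in the data is $5/3$.\footnote{For $n=5$ this is a symmetric
version, after flips and relabeling, of the example in Appendix E.4 of LS. The
use of frequencies $1/3$ and $2/3$ to guarantee triangulation is their idea.
They establish inconsistency by exhibiting a fractional vertex through a
$5\times5$ linear system. The count used here is a planar instance of the
hemisphere lemma of \citet{Gale}.}\hfill$\blacktriangle$
\end{example}

\section{Conclusion}

Triangulation is sufficient for four lottery pairs because, outside the
parallel case, they admit at most two independent linear dependences. An
experimenter may thus ask any number of questions and still rely on the LS
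axioms, provided the design has at most two such dependences. The pentagon
shows that three can be too many.

\appendix
\section*{Appendix}

\section{Proofs}

The following form of the separating hyperplane theorem is used twice.

\begin{lemma}[Separation]\label{lem:sep}
If $V\subseteq\bR^m$ is finite and $x\notin\conv V$, then some $w\in\bR^m$
satisfies $\langle w,x\rangle<\langle w,v\rangle$ for all $v\in V$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:rank}}

For tie-free $u$, define $y(u)\in\{0,1\}^n$ by $y_i(u)=1$ iff
$\langle u,d_i\rangle>0$, and let $Y$ be the set of these vectors. If
$\varrho=(\varrho_1,\dots,\varrho_n)$ is a convex combination of vectors
$y(u)$, then placing the same weights on the corresponding utilities gives the
required $\mu$. So by Lemma \ref{lem:sep} it is enough to show that, for every
$w\in\bR^n$,
\begin{equation}\label{eq:goal}
\langle w,\varrho\rangle\;\ge\;c:=\min_{y\in Y}\,\langle w,y\rangle .
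\end{equation}
Flipping observation $i$ and negating $w_i$ leaves every
$\langle w,\varrho-y(u)\rangle$ unchanged. Hence we may assume that $w\ge0$,
and so $c\ge0$. Let
\[
K:=\Big\{\lambda\in\bR^n_+:\ \sum_{i=1}^n\lambda_id_i=0\Big\}.
\]

\paragraph{Step 1}
\emph{If $T\subseteq\{1,\dots,n\}$ meets the support of every nonzero
$\lambda\in K$, then $c\le\sum_{i\in T}w_i$.}

The hypothesis says that $0\notin\conv\{-d_i:i\notin T\}$. Lemma \ref{lem:sep}
gives $u$ with $\langle u,d_i\rangle<0$ for all $i\notin T$, and a small
perturbation makes $u$ tie-free while keeping these inequalities. Then $y(u)$
vanishes outside $T$, so $c\le\langle w,y(u)\rangle\le\sum_{i\in T}w_i$.

If $K=\{0\}$, taking $T=\emptyset$ gives $c=0$, and \eqref{eq:goal} holds.
Assume from now on that $K\ne\{0\}$.

\paragraph{Step 2}
\emph{There are sets $A,B\subseteq\{1,\dots,n\}$ such that the support of every
nonzero $\lambda\in K$ contains $A$ or $B$, and}
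\begin{equation}\label{eq:cover}
\sum_{i\in A}\varrho_i\ge1,\qquad \sum_{i\in B}\varrho_i\ge1 .
\end{equation}

The cone $K$ is closed and convex, contains no line, and lies in a subspace of
dimension $n-\rank D\le2$. It is therefore a ray or a planar sector, so it
consists of the nonnegative combinations of two nonzero vectors $a,b\in K$,
possibly equal. Let $A$ and $B$ be their supports. The first claim holds
because $a,b\ge0$. For the second, note that $|A|\ge2$ because no $d_i$ is
zero, and fix $j\in A$. Since
$-d_j=\sum_{i\in A\setminus\{j\}}(a_i/a_j)\,d_i$, applying $|A|$-triangulation
with observation $j$ flipped and listed last gives
$1-\varrho_j\le\sum_{i\in A\setminus\{j\}}\varrho_i$. The same argument applies
to $B$.

\paragraph{Step 3}
\emph{Inequality \eqref{eq:goal} holds.}

By Step 2, Step 1 applies to any $T$ that meets both $A$ and $B$. Taking an
element of least weight from each gives
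$0\le c\le\min_{i\in A}w_i+\min_{i\in B}w_i$. So we can write
\[
c=s+t,\qquad 0\le s\le\min_{i\in A}w_i,\qquad 0\le t\le\min_{i\in B}w_i .
\]
For $i\in A\cap B$, taking $T=\{i\}$ gives $w_i\ge s+t$. Hence
$w\ge s\mathbf 1_A+t\mathbf 1_B$ in every coordinate, where $\mathbf 1_A$ and
$\mathbf 1_B$ are indicator vectors. By \eqref{eq:cover} and $\varrho\ge0$,
\[
\langle w,\varrho\rangle\;\ge\;s\sum_{i\in A}\varrho_i+t\sum_{i\in B}\varrho_i
\;\ge\;s+t\;=\;c,
\]
as required.\qed

\subsection{Proof of Necessity in Theorem \ref{thm:main}}

Let $\mu$ rationalize $D$, and take an enumeration with
$d^k=\sum_{j<k}\lambda_jd^j$ and all $\lambda_j\ge0$. Since ties have
probability zero, the event $E^j:=\{u:\langle u,d^j\rangle>0\}$ has probability
$\varrho^j$, whether or not the observation was flipped. Some $\lambda_j$ is
positive because $d^k\ne0$, so
\[
\bigcap_{j<k}E^j\;\subseteq\;E^k\;\subseteq\;\bigcup_{j<k}E^j .
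\]
The union bound gives
$1-\sum_{j<k}(1-\varrho^j)\le\varrho^k\le\sum_{j<k}\varrho^j$, which is
\eqref{eq:tri}.\qed

\subsection{Proof of Sufficiency in Theorem \ref{thm:main} ($n\le4$)}

If $\rank D\ge2$, then Proposition \ref{prop:rank} applies. If $\rank D=1$,
flip observations so that every $d_i$ is a positive multiple of $d_1$. Then
$2$-triangulation gives $\varrho_i=\varrho_1$ for all $i$, and $D$ is
rationalized by putting probability $\varrho_1$ on $u=d_1$ and probability
$1-\varrho_1$ on $u=-d_1$.\qed

\subsection{Counterexample for $n\ge5$}

Consider the dataset of Example \ref{ex:pentagon}. No two of its differences
are parallel, so $2$-triangulation is vacuous. In any enumeration every
frequency is $1/3$ or $2/3$, so for $k\ge3$,
\[
\sum_{j<k}\varrho^j-(k-2)\;\le\;\frac{4-k}{3}\;\le\;\frac13\;\le\;\varrho^k
\;\le\;\frac23\;\le\;\frac{k-1}{3}\;\le\;\sum_{j<k}\varrho^j .
\]
Thus triangulation holds.

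A tie-free $u$ has a nonzero projection on the plane spanned by $e$ and $f$, so
the directions in that plane having positive inner product with $u$ form an
open arc of length $\pi$. The directions of $d_1,\dots,d_5$ are spaced $2\pi/5$
apart, and $\pi>4\pi/5$, so the arc contains at least two of them. That is,
$\sum_{i=1}^5y_i(u)\ge2$. If some $\mu$ rationalized the data, integrating this
inequality would give $5/3=\sum_{i=1}^5\varrho_i\ge2$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem[Dridi(1980)]{Dridi}
Dridi, T. (1980). Sur les distributions binaires associ\'ees \`a des
distributions ordinales. \emph{Math\'ematiques et Sciences Humaines},
69:15--31.

\bibitem[Fishburn(1975)]{Fishburn}
Fishburn, P.~C. (1975). Separation theorems and expected utilities.
\emph{Journal of Economic Theory}, 11(1):16--34.

\bibitem[Gale(1956)]{Gale}
Gale, D. (1956). Neighboring vertices on a convex polyhedron. In \emph{Linear
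Inequalities and Related Systems}, pages 255--263. Princeton University Press.

\bibitem[Gleeson and Ryan(1990)]{GR}
Gleeson, J. and Ryan, J. (1990). Identifying minimally infeasible subsystems of
inequalities. \emph{ORSA Journal on Computing}, 2(1):61--63.

\bibitem[Gordan(1873)]{Gordan}
Gordan, P. (1873). Ueber die Aufl\"osung linearer Gleichungen mit reellen
Coefficienten. \emph{Mathematische Annalen}, 6:23--28.

\bibitem[Gul and Pesendorfer(2006)]{GP}
Gul, F. and Pesendorfer, W. (2006). Random expected utility.
\emph{Econometrica}, 74(1):121--146.

\bibitem[Koida and Shirai(2024)]{KS}
Koida, N. and Shirai, K. (2024). A dual approach to nonparametric
characterization for random utility models. arXiv:2403.04328.

\bibitem[Lim and Strzalecki(2026)]{LS}
Lim, C. and Strzalecki, T. (2026). Axioms and anomalies with finite data.
arXiv:2606.15740.

\bibitem[McFadden and Richter(1990)]{MR}
McFadden, D. and Richter, M.~K. (1990). Stochastic rationality and revealed
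stochastic preference. In \emph{Preferences, Uncertainty, and Optimality},
pages 161--186. Westview Press.

\bibitem[Parker and Ryan(1996)]{PR}
Parker, M. and Ryan, J. (1996). Finding the minimum weight IIS cover of an
infeasible system of linear inequalities. \emph{Annals of Mathematics and
Artificial Intelligence}, 17:107--126.

\bibitem[Stoye(2019)]{Stoye}
Stoye, J. (2019). Revealed stochastic preference: A one-paragraph proof and
generalization. \emph{Economics Letters}, 177:66--68.

\end{thebibliography}

\end{document}
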